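# Semiclassical Equivalence of Polygonalized Billiards up to the Optimal Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polygon with $N$ edges can follow a smooth billiard boundary to within $N^{-2}$. Biswas estimated that such a polygon obeys the trace formula of the smooth billiard for wavenumbers $k\ll N^{4/3}$. Under two conditions on the classical rays, we prove that its exact Dirichlet spectrum does so for all $k\le N^{2-\varepsilon}$. The result covers orbits of any bounded length and includes all diffraction by the vertices. The exponent $2$ cannot be increased.

## I. Introduction

The motion in a billiard with a smooth boundary may be integrable, mixed or chaotic. A polygon has no exponential instability, however many edges it has. Replacing a smooth boundary by a polygon thus alters the classical dynamics drastically, although long waves cannot detect the change. A polygon with about $N$ edges that approximate the local tangents is called a generalized tangent polygon [1]. Its edges have length of order $N^{-1}$, and it deviates from the smooth boundary by order $N^{-2}$. We ask: *up to what wavenumber $k$ does its exact spectrum obey the trace formula of the smooth billiard?*

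Cheon and Cohen [2] and Tomiya and Yoshinaga [3] found numerically that polygonal versions of the Sinai and stadium billiards share spectral features with the originals. Biswas [1] compared bands of almost periodic orbits in the polygon with the neighbourhood of a smooth periodic orbit. This gave an error $k^{3/2}/N^2$, and hence equivalence for $k\ll N^{4/3}$. That argument is heuristic and omits diffraction, which is delicate even for a fixed polygon [4]. Pavloff's formal treatment of bumpy billiards [5] suggests that a deviation matters only when it is comparable to the wavelength, but it also neglects diffraction.

The rigorous results known to us cover less. Expansions in $1/N$ treat a fixed level of a regular polygon [6]. The min-max principle gives equivalence for $k\ll N$. For scattering problems, Chaumont-Frelet and Spence [7] bound the error due to straight edges by $k/N$ in the nontrapping case, and ask whether all subwavelength changes of geometry go unseen.

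We prove equivalence for $k\le N^{2-\varepsilon}$. In this range an edge can be many wavelengths long. A unit interval contains about $k$ levels, each of which can move by $k/N^2$, while an isolated orbit contributes a term of order one. The proof must therefore exhibit a strong cancellation among the level shifts.

Section II describes the rays and the polygons. Section III states and proves the result, and then treats the circle, the optimality of the exponent and step polygons. Section IV summarizes what is and is not established.

## II. Classical Dynamics

### A. Smooth Billiards

Let $\Omega$ be a bounded connected domain with $C^\infty$ boundary $\Gamma$, in the plane or in a flat torus. Let $x$ be arclength on $\Gamma$, and $\xi$ the tangential component of the unit velocity. Points $q=(x,\xi)$ with $|\xi|>1$ represent evanescent waves, so we work in the compact space $X=\Gamma\times[-\infty,\infty]$.

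A *ray* means a generalized ray in the sense of Melrose and Sjöstrand [8,9]. It reflects specularly, and may also graze $\Gamma$ or glide along it. We write $q\xrightarrow{t}q'$ if either $t=0$ and $q=q'$, or $t>0$ and a ray of length $t$ joins $q$ to $q'$. This relation is closed, and rays can be concatenated.

Fix a compact set of lengths $\mathcal T\subset(0,\infty)$. We use two conditions.

**(C1)** Every closed ray that meets $\Gamma$ and has length in $\mathcal T$ is an ordinary periodic orbit: it meets $\Gamma$ finitely often and always transversally.

**(C2)** The following set of loops has measure zero:
$$\mathcal L=\{(x,\xi):\ (x,\xi)\xrightarrow{t}(x,\xi')\text{ for some }\xi'\text{ and some }t\in\mathcal T\}.$$

Let $J_\gamma$ be the $2\times2$ monodromy matrix of an orbit $\gamma$ in (C1). Let $d$ be the largest dimension of $\ker(J_\gamma-1)$, with $d=0$ if there is no such orbit. Thus $d=0$ for nondegenerate orbits, and $d=1$ for the circle.

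In a Sinai billiard, (C1) excludes only the lengths of grazing closed rays, and $d=0$. Condition (C2) always holds there. Grazing rays form a null set, and along the others dispersion gives $\partial x'/\partial\xi\ne0$, so the loops lie on curves.

In a convex billiard with positive curvature, (C1) excludes only multiples of the perimeter. Condition (C2) then holds if $\Gamma$ is analytic. Indeed, the return condition after $n$ bounces is analytic, and it fails for nearly tangential rays.

### B. Tangent Polygons

Let $y$ be the signed distance from $\Gamma$, positive inside. The metric near $\Gamma$ is $dy^2+\eta^2dx^2$, where $\eta=1-yc(x)$ and $c$ is the curvature. For a small function $w$, let $\Omega_w$ be the billiard with boundary $y=w(x)$.

We consider polygons $P=\Omega_f$ for which, with a fixed constant $A$,
$$|f|\le AN^{-2},\qquad |f''|(I)\le A\,(|I|+N^{-1})\quad\text{for every arc }I. \tag{1}$$
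Here $f''$ is a measure.

Condition (1) holds whenever the vertices lie in order within $O(N^{-2})$ of $\Gamma$, with spacings comparable to $1/N$. For then $f''$ is bounded along the edges, and $f'$ jumps by $O(1/N)$ at each vertex. Inscribed polygons, polygons of tangents and their area-preserving variants are typical examples. The spacing need not be regular.

## III. Semiclassics

Let $k_n^2$ be the Dirichlet eigenvalues. Given $a\in C_c^\infty(0,\infty)$ with support $\mathcal T$, define the windowed density of states
$$\rho_\Omega(k)=\sum_nW(k_n-k),\qquad W(s)=\int a(t)e^{-ist}\,dt .$$
Suppose that (C1) holds with $d=0$, and that every closed ray with length in $\mathcal T$ meets $\Gamma$. The Gutzwiller formula is then a theorem [10,11]:
$$\rho_\Omega(k)=\sum_\gamma\frac{l_\gamma\,a(L_\gamma)}{|\det(J_\gamma-1)|^{1/2}}\;e^{ikL_\gamma-i\pi\mu_\gamma/2}+O(k^{-1}). \tag{2}$$
The sum runs over oriented periodic orbits, with length $L_\gamma$, primitive length $l_\gamma$ and Maslov index $\mu_\gamma$. A one-parameter family contributes at order $k^{1/2}$ instead. We therefore call $P$ *semiclassically equivalent* to $\Omega$ if $\rho_P-\rho_\Omega=o(k^{d/2})$.

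**Theorem.** *Fix $\Omega$, $a$, $A$ and $0<\varepsilon<1$, and assume (C1) and (C2). As $k\to\infty$, uniformly over all $N$ with $k\le N^{2-\varepsilon}$ and all polygons obeying (1),*
$$|\rho_P(k)-\rho_\Omega(k)|\le C\,k^{d/2}\,\frac{\sqrt k}{N}+o(1). \tag{3}$$
*Without (C2), the same holds with $O(1)$ in place of $o(1)$.*

Since $\sqrt k/N\le N^{-\varepsilon/2}$, the polygon is equivalent to $\Omega$ throughout this range. In particular, whenever (2) and (C2) hold, $\rho_P$ equals the orbit sum (2) of the *smooth* billiard up to $o(1)$. For $d\ge1$, equivalence does not require (C2).

### A. Deformed Billiards

We first treat smooth deformations that may oscillate on the scale of a wavelength. Put
$$\alpha=\varepsilon/20,\qquad h=1/k,\qquad \Lambda=k^{1+2\alpha},\qquad K=k^{1+3\alpha}.$$
Then $N^{-2}\le k^{-1-10\alpha}$. Call $w$ *soft* if $|\partial_x^mw|\lesssim\Lambda^mk^{-1-10\alpha}$ for every $m\ge0$.

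Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $D=-i\partial_x$ and $\Pi=\chi(D/K)$. *Negligible* means $O(k^{-m})$ for every $m$; for operators, this is meant between any two Sobolev spaces. The Sobolev space $H^m_h$ is defined with a factor $h$ on each derivative.

**Boundary estimates.** Let $w$ be soft, let $k/2\le s\le2k$, and suppose $(\Delta+s^2)u=F$ in $\Omega_w$. Take a fixed smooth vector field $V$ equal to $\partial_y$ near $\Gamma$. Multiplying by $V\bar u$ and integrating gives Rellich's identity [12],
$$\int_{\partial\Omega_w}\Big[2\,\mathrm{Re}(\partial_\nu u\,V\bar u)-(V\cdot\nu)(|\nabla u|^2-s^2|u|^2)\Big]=O(\mathcal E+\|F\|^2). \tag{4}$$
Here $\nu$ is the outer normal and $\mathcal E=\|\nabla u\|^2+k^2\|u\|^2$.

Let $u_n$ be real normalized eigenfunctions of $\Omega_w$, and put $\psi_n(x)=\partial_yu_n(x,w(x))$. Magnified by the factor $\Lambda$, the boundary is uniformly smooth. Elliptic regularity therefore gives $\|\partial_x^m\psi_n\|\lesssim\Lambda^{m+2}$ for $k_n\le3k$. Hence $(1-\Pi)\psi_n$ is negligible.

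If $u$ is a combination of the $u_n$ with $|k_n-s|\le1$, then (4) gives $\|\partial_yu\|_{L^2(dx)}\lesssim k\|u\|$. The map $\Pi:L^2\to L^\infty$ has norm $O(K^{1/2})$. Taking the coefficients of $u$ to be $\psi_n(x)$, we obtain
$$\sum_{|k_n-s|\le1}\psi_n(x)^2\lesssim Kk^2. \tag{5}$$

Now let $z=s+i$, and let $u$ solve $(\Delta+z^2)u=0$ in $\Omega_w$ with boundary value $\varphi(x)$. Define the Dirichlet-to-Neumann operator by
$$M_w(z)\varphi=h\,\partial_yu|_{y=w(x)},\qquad M=M_0 .$$
In the undeformed billiard we have, for $m\ge0$,
$$\|u\|_{H_h^{m+1}(\Omega)}+\|M\varphi\|_{H_h^m}\lesssim\|\varphi\|_{H_h^{m+1}}. \tag{6}$$

To prove this, allow a source $(\Delta+z^2)u=F$. The real and imaginary parts of Green's formula give $\mathcal E\lesssim k\|\partial_\nu u\|\|\varphi\|+\|F\|^2$. Equation (4) gives $\|\partial_\nu u\|^2\lesssim\|\partial_x\varphi\|^2+\mathcal E+\|F\|^2$. Together they prove the case $m=0$, with $h\|F\|$ added on the right.

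For $m>0$, elliptic regularity bounds the first term of (6). Let $T$ be $h\partial_x$, cut off to a collar of $\Gamma$. Apply the case $m=0$ to $T^mu$, whose source obeys $h\|[\Delta,T^m]u\|\lesssim\|u\|_{H_h^{m+1}}$. This bounds the second term. Since $M$ equals its transpose, the bound on $M$ extends by duality to all negative integers $m$.

For all other real $s$, the operators $M_w(s+i)$ obey bounds polynomial in $k$ and $s$. As $W$ decays rapidly, values of $s$ or $k_n$ at distance greater than $\sqrt k$ from $k$ will contribute negligibly.

**Variation of the spectrum.** Put $G=\eta+w'^2/\eta$, evaluated at $y=w$. Hadamard's formula for a family of profiles $w(\tau)$ reads
$$\frac{dk_n^2}{d\tau}=\int\dot w\,G\,\psi_n^2\,dx . \tag{7}$$
At multiple eigenvalues we use analytic branches. By Green's formula, the poles of $M_w(z)$ are those of the terms $h(k_n^2-z^2)^{-1}|\psi_n\rangle\langle G\psi_n|$.

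For a function $B(z)$, write
$$\langle B\rangle=\frac1{2\pi i}\int_{\mathrm{Im}\,z=1}W'(z-k)B(z)\,dz .$$
The window decays exponentially in the lower half plane, so we may move the contour downwards. The poles at $-k_n$ contribute negligibly, and the others give
$$\langle M_w\rangle=h\sum_n\frac{W'(k_n-k)}{2k_n}\,|\psi_n\rangle\langle G\psi_n| .$$
Like $\psi_n$, the function $G\psi_n$ is changed only negligibly by $\Pi$. Comparison with (7) yields, up to a negligible error,
$$\rho_{\Omega_w}-\rho_\Omega=\int_0^1\mathrm{Tr}\big(v\,\langle M_{\tau w}\rangle\,\Pi\big)\,d\tau,\qquad v=kw. \tag{8}$$
Such variations of the wave trace go back to Guillemin and Melrose [13].

**Expansion in the deformation.** We use the operator expansion familiar from water waves [14], and control its remainder. Let $U$ solve $(\Delta+z^2)U=0$ in $\Omega$, with boundary value $\varphi$. Eliminating $\partial_y^2$ repeatedly with this equation gives
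$$(h\partial_y)^nU|_{y=0}=B_n\varphi,\qquad B_n=E_n+F_nM .$$
Here $E_n$ and $F_n$ are differential operators in $h\partial_x$, of orders at most $n$ and $n-1$. Their coefficients are smooth in $x$ and polynomial in $h$ and $hz$. In particular $B_0=1$ and $B_1=M$.

In the norms $\|\varphi\|_m=\|(1+D^2/K^2)^{m/2}\varphi\|$, softness and (6) imply, for all integers $m$,
$$\|B_n\varphi\|_m\lesssim k^{3\alpha n}\|\varphi\|_{m+n},\qquad \|v\varphi\|_m\lesssim k^{-10\alpha}\|\varphi\|_m . \tag{9}$$
Also, $\Pi$ is uniformly bounded between any two of these spaces.

Formally, the values of $U$ and $h\partial_yU$ on $y=w$ are $\mathcal A\varphi$ and $\mathcal B\varphi$, where
$$\mathcal A=\sum_{n\ge0}\frac{v^nB_n}{n!},\qquad \mathcal B=\sum_{n\ge0}\frac{v^nB_{n+1}}{n!}.$$
Let $M^{(j)}$ be the part of the formal series $\mathcal B\mathcal A^{-1}$ that has degree $j$ in $v$. We claim that, for every $j_0$,
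$$\Big\|\Big(M_w-\sum_{j\le j_0}M^{(j)}\Big)\Pi\Big\|_{L^2\to L^2}\lesssim K^{C}k^{-7\alpha(j_0+1)}, \tag{10}$$
where the exponent $C$ does not depend on $j_0$.

Take $\varphi=\Pi\varphi_0$ with $\|\varphi_0\|=1$. Apply to it the series $\mathcal A^{-1}$, truncated at degree $j_0$, and let $U$ be the solution in $\Omega$ with the resulting boundary value. By (6), (9) and Sobolev embedding, $|\partial^\beta U|\lesssim K^{|\beta|+2}$. Extend $U$ to $y<0$ by its Taylor polynomial in $y$ of degree $j_0+3$.

We have $K|w|\lesssim k^{-7\alpha}$. Taylor's theorem and (9) then bound each of the following by the right side of (10):

- the residual $(\Delta+z^2)U$, in $L^2(\Omega_w)$;
- the difference $U|_{y=w}-\varphi$, in $H^2$;
- the difference $h\partial_yU|_{y=w}-\sum_{j\le j_0}M^{(j)}\varphi$, in $L^2$.

The Dirichlet resolvent of $\Omega_w$ at $z^2$ has norm at most $1/(2s)$. With $H^2$ regularity, this shows that correcting $U$ to the exact solution costs only a fixed power of $K$. This proves (10).

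The rank of $\Pi$ is $O(K)$. Choosing $j_0$ large enough, depending only on $\varepsilon$, we obtain from (8)
$$\rho_{\Omega_w}-\rho_\Omega=\sum_{j=1}^{j_0+1}T_j+O(k^{-1}). \tag{11}$$
Here $T_1=\mathrm{Tr}(v\langle M\rangle\Pi)$. Each $T_j$ is a fixed finite linear combination of terms
$$\big\langle\mathrm{Tr}\,(v^{n_1}B_{n_1}\cdots v^{n_r}B_{n_r}\Pi)\big\rangle,\qquad n_i\ge1,\quad\sum n_i=j. \tag{12}$$

**Propagation along rays.** We have $M(z)=\int e^{izt}\mathcal M(t)\,dt$, where $\mathcal M$ is the boundary response of the wave equation and is supported in $t\ge0$. For $\theta\in C_c^\infty(\mathbb R)$, let $M_\theta(z)$ be the transform of $\theta\mathcal M$. It is a convolution of $M$ in $s$ with a Schwartz function, so it obeys the same bounds as $M$.

A *cutoff* is an operator $Z=\chi_1(x)\chi_2(hD)$, with smooth factors and $\chi_2$ constant near $+\infty$ and near $-\infty$. We regard its support as a subset of $X$. We use two known results, which hold uniformly for $|s-k|\le\sqrt k$.

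**(P1)** If there is no relation $q\xrightarrow{t}q'$ with $q\in\operatorname{supp}Z$, $q'\in\operatorname{supp}Z'$ and $t\in\operatorname{supp}\theta$, then $Z'M_\theta Z^*$ is negligible.

This is the Fourier transform in time of the Melrose–Sjöstrand theorem ([8]; [9], Theorem 24.5.3). That theorem confines the singularities of a wave vanishing in the past to those of its boundary data and to the rays issuing from them.

**(P2)** Suppose that $q\xrightarrow{t}q'$ along a ray that always meets $\Gamma$ transversally, or that $t=0$ and $|\xi|<1$. If $Z,Z',\theta$ are supported close enough to $q,q',t$, then, up to a negligible error, $Z'M_\theta Z^*$ has a kernel
$$s^{(1+m)/2}\int_{\mathbb R^m}e^{is\phi(x',x,\zeta)}\,b(x',x,\zeta;s)\,d\zeta . \tag{13}$$
The phase $\phi$ is nondegenerate and generates the corresponding power of the billiard map. The amplitude $b$ has small support and bounded derivatives.

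This is the geometrical optics construction for transversal reflections [10,11,15]. For $t>0$, the phase is the sum of the chord lengths.

### B. Tangent Polygons

We now prove the theorem in four steps.

**1. Rounding the vertices.** Let $f_\lambda=\chi(D/\lambda)f$, and let $\omega_\lambda$ be the periodization of $\lambda/(1+\lambda^2x^2)$. The Fourier transform of $(1-\chi(\xi))/\xi^2$ is bounded and rapidly decreasing. Hence
$$|f-f_\lambda|\le g_\lambda:=C\lambda^{-2}\,\omega_\lambda*|f''| .$$
By (1),
$$\|g_\lambda\|_{L^1}\lesssim\lambda^{-2},\qquad\omega_\lambda*|f''|\lesssim1+\lambda/N. \tag{14}$$
Also $|\partial_x^mg_\lambda|\lesssim\lambda^mg_\lambda$. It follows that the profiles $f_\Lambda+\tau g_\Lambda$, for $|\tau|\le1$, are soft.

Their levels $k_n(\tau)$ increase with $\tau$. By domain monotonicity, the $n$th levels of both $P$ and $\Omega_{f_\Lambda}$ lie between $k_n(-1)$ and $k_n(1)$. Using (7), (5) and (14), we find
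$$|\rho_P-\rho_{\Omega_{f_\Lambda}}|\le\int_{-1}^1\sum_n|W'(k_n(\tau)-k)|\,\dot k_n(\tau)\,d\tau\lesssim kK\Lambda^{-2}=k^{-\alpha}. \tag{15}$$

It remains to estimate the terms (12) for $v=kf_\Lambda$. With a small constant $\sigma$, to be fixed in step 2, split
$$v=v_{\rm lo}+v_{\rm hi},\qquad v_{\rm lo}=kf_{\sigma k}.$$
Both parts obey (9). Moreover,
$$|v_{\rm hi}|\le k(g_{\sigma k}+g_\Lambda),\qquad\|v_{\rm hi}\|_{L^1}\lesssim k^{-1}. \tag{16}$$
The first part deflects a wave through a small angle. The second describes wide-angle diffraction.

**2. Terms containing only $v_{\rm lo}$.** Split every factor $M$ into pieces $M_\theta$ whose time supports have length at most $\sigma$, together with a tail supported beyond $\max\mathcal T$. Products of these pieces correspond to convolutions in time, and powers of $z$ to time derivatives. The integral over $z$ therefore vanishes exactly unless the times can add up to a point of $\mathcal T$. In particular, the tails drop out.

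Between consecutive factors, cyclically, insert a finite partition $1=\sum Z^*Z$ by cutoffs whose supports have diameter at most $\sigma$ in $X$. Each resulting term is a closed chain of cutoffs. It is negligible unless every link is allowed, in the following sense:

- Across $M_\theta$, the supports must be joined as in (P1).
- Across $\Pi$ or a differential operator, they must meet.
- Across $v_{\rm lo}$, they must overlap in $x$ and lie within $3\sigma$ in $\xi$, since $v_{\rm lo}$ has frequencies at most $2\sigma k$.

The number of links is bounded independently of $\sigma$, the space $X$ is compact, and the ray relation is closed. Hence, as $\sigma\to0$, allowed chains can accumulate only at exact closed chains with total time in $\mathcal T$. By (C1), these lie on ordinary periodic orbits. They form a compact set, so we can fix $\sigma$ such that every allowed chain lies in a small neighbourhood of one of them. There (P2) applies, and $\Pi$ may be omitted.

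Cutoffs composed with differential operators also have the form (13). The trace of an allowed chain is thus
$$s^{n/2}\int_{\mathbb R^n}e^{is\Phi(\zeta)}\,b(\zeta)\prod_{i=1}^jv_{\rm lo}(x_i)\,d\zeta, \tag{17}$$
where the $x_i$ are among the $n$ coordinates of $\zeta$. The amplitude is supported near the critical point given by the orbit $\gamma$. A null vector of the Hessian of $\Phi$ at that point is a linearized orbit that closes. So the nullity is $\dim\ker(J_\gamma-1)\le d$.

Ordinary stationary phase does not apply, because $v_{\rm lo}$ oscillates too fast. We decompose it into frequency intervals of equal width, as in Sjöstrand's symbol class [16]. Choose a smooth $\chi_0$, supported in $[-1,1]$, whose integer translates sum to one. Write
$$v_{\rm lo}=\sum_{p\in\mathbb Z}v_p,\qquad v_p=\chi_0(D/\sqrt k-p)\,v_{\rm lo}=e^{ip\sqrt k\,x}\,b_p(x).$$

The first bound in (1) gives $|v_p|\lesssim k/N^2$. For $|p|\ge2$ we can instead write $v_p$ as a convolution with $f''$. The kernel is $O(p^{-2}\omega_{\sqrt k})$, so (14) gives $|v_p|\lesssim p^{-2}$. By Bernstein's inequality,
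$$|\partial_x^mb_p|\lesssim k^{m/2}\beta_p,\qquad\beta_p=\min\Big(\frac k{N^2},\frac1{p^2}\Big),\qquad\sum_p\beta_p\lesssim\frac{\sqrt k}N. \tag{18}$$

Substitute one piece $v_{p_i}$ for each factor in (17). The exponentials add a linear function to $\Phi$. The new phase $\Psi$ therefore has the *same Hessian*.

Choose $n-d$ linear coordinates in which this Hessian is invertible, and freeze the others. On the small support of $b$, the gradient $\nabla\Psi$ in the chosen coordinates is a bi-Lipschitz map, uniformly in the $p_i$. Integrate by parts $n+1$ times with the operator
$$\frac{1-i\nabla\Psi\cdot\nabla}{1+s|\nabla\Psi|^2},$$
which preserves $e^{is\Psi}$. By (18), the integrand is then bounded by
$$C\,(1+\sqrt s\,|\nabla\Psi|)^{-n-1}\prod_i\beta_{p_i}.$$
Its integral is $O(s^{-(n-d)/2}\prod_i\beta_{p_i})$.

Summing over the $p_i$ and integrating against $W'$, we see that a term (12) containing only $v_{\rm lo}$ is, up to a negligible error,
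$$O\Big(k^{d/2}\Big(\sum_p\beta_p\Big)^j\Big)=O\Big(k^{d/2}\big(\sqrt k/N\big)^j\Big). \tag{19}$$

**3. Terms with $j\ge2$ containing $v_{\rm hi}$.** By cyclicity, the trace in such a term has the form $\int v_{\rm hi}(x)\,Y(x,x)\,dx$. The operator $Y$ contains $\Pi$, the other $j-1$ multiplication factors, and operators $B_n$ of total order $j$. By (9),
$$\|Y\varphi\|_1\lesssim k^{3\alpha j-10\alpha(j-1)}\|\varphi\|_{-1}.$$
A delta function has $\|\delta_x\|_{-1}^2\lesssim K$. Together with (16), this bounds the term by
$$C\,k^{-1}K\,k^{3\alpha j-10\alpha(j-1)}=C\,k^{\alpha(13-7j)}\le C\,k^{-\alpha}. \tag{20}$$

**4. The term linear in $v_{\rm hi}$.** We have $\langle M\rangle=M_\theta(k+i)$ with $\theta(t)=-te^ta(t)$. Since $0\notin\mathcal T$, (P1) shows that this operator is negligible outside any neighbourhood of $|\xi|\le1$, on either side. By (6), it is therefore uniformly bounded from $L^2$ to $H^1_h$. Up to a negligible error, the remaining term is
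$$\int v_{\rm hi}(x)\,m(x)\,dx,\qquad m(x)=\big(\langle M\rangle\delta_x\big)(x).$$
We estimate $m$ by the measure of the loops, as is done in the pointwise Weyl law [17].

Let $0\le\vartheta(x,\xi)\le1$ be smooth and compactly supported, with $\vartheta=1$ near the compact set $\mathcal L$. Put $H(x)^2=\int\vartheta(x,\xi)^2\,d\xi$. Split
$$\delta_x=\vartheta(x,hD)\delta_x+(1-\vartheta(x,hD))\delta_x,$$
with $x$ held fixed in the multiplier. No ray from the second part returns to $x$ at a time in $\mathcal T$. By (P1) and compactness, its contribution to $m(x)$ is negligible, uniformly in $x$.

The first part has $L^2$ norm at most $C\sqrt k\,(H(x)+o(1))$, and $\|\delta_x\|_{H_h^{-1}}\lesssim\sqrt k$. Therefore
$$|m(x)|\le Ck\,(H(x)+o(1)),$$
with $C$ independent of $\vartheta$.

As $N\to\infty$, (1) shows that every weak limit of the measures $|f''|$ is at most $A\,dx$. By (16), every weak limit of $k|v_{\rm hi}|\,dx$ is then at most a constant times $dx$. Since $H$ is continuous,
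$$\limsup_{k\to\infty}\Big|\int v_{\rm hi}\,m\,dx\Big|\le C\int H\,dx. \tag{21}$$
This is always finite. Under (C2), it can be made arbitrarily small by the choice of $\vartheta$.

Combining (11), (15), (19), (20) and (21) proves the theorem. ∎

### C. Circles, Dilations and Step Polygons

**The circle.** Here the error can be computed. Let $\Omega$ be the unit disk and $P$ the circumscribed regular $N$-gon. Take $\mathcal T\subset(3,5)$, which selects the diameters. The trace formula for this family reads [10,18]
$$\rho_\Omega(k)=k^{1/2}e^{4ik}\,\big(c_1a(4)+o(1)\big),\qquad c_1\ne0 .$$

The profile $f$ has mean $\bar f=-\pi^2/(6N^2)+O(N^{-4})$. Its other Fourier coefficients occur at frequencies $mN$ and are $O(m^{-2}N^{-2})$. We may use single Fourier modes in step 2, so $\sum\beta_p$ in (19) is replaced by $O(k/N^2)$. The terms with $j\ge2$ thus total $O(k^{1/2}(k/N^2)^2+k^{-\alpha})$.

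By rotational symmetry, $m(x)$ is constant. So $T_1$ is the first-order effect of the constant displacement $\bar f$, namely
$$T_1=\bar f\sum_nk_nW'(k_n-k),$$
up to a negligible error. The window $W'$ corresponds to $-it\,a(t)$, and $sW'(s)$ is again a window of the allowed kind. For $a(4)\ne0$ and $N^{4/3}\le k\le N^{2-\varepsilon}$, we conclude that
$$\frac{\rho_P(k)-\rho_\Omega(k)}{\rho_\Omega(k)}=\frac{2\pi^2i}{3}\,\frac{k}{N^2}\,\big(1+o(1)\big). \tag{22}$$

The estimate $k^{3/2}/N^2$ of Ref. [1] is thus the true absolute error for the circle, where it must be compared with a main term of order $k^{1/2}$. For isolated nondegenerate orbits, (3) shows that the error still tends to zero after that estimate has become large.

**Optimality of the exponent.** Let $\Omega$ be planar. Suppose that, for all $a$ supported in some interval around a length $L$,
$$\rho_\Omega(k)=k^{d/2}e^{ikL}\big(c_1a(L)+o(1)\big),\qquad c_1\neq0 .$$
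This holds for the circle. It also holds for a nondegenerate orbit whose length is isolated and is shared only with its time reverse. *Then, for any $c_0>0$, equivalence cannot hold for all such windows and all generalized tangent polygons in the range $k\le c_0N^2$.*

Assume that it does. Let $P$ be inscribed with equally spaced vertices, and put $k=c_0N^2/2$ and $\lambda=1+\pi/(kL)$. The dilated polygon $\lambda P$ also obeys (1), with a larger $A$. Its density is
$$\rho_{\lambda P}(k)=\sum_nW\Big(\frac{k_n(P)-\lambda k}{\lambda}\Big).$$

Expand $W(s/\lambda)$ to second order in $1/\lambda-1=O(1/k)$. The functions $sW'$ and $s^2W''$ are allowed windows, so by assumption their sums are $O(k^{d/2})$. The remainder sums to $O(k^{-3}\cdot k^2)$ by Weyl's upper bound. Up to $o(k^{d/2})$, we therefore have
$$\rho_\Omega(k)=\rho_{\lambda P}(k)=\rho_P(\lambda k)=\rho_\Omega(\lambda k)=-\rho_\Omega(k).$$
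This is a contradiction when $a(L)\ne0$.

**Step polygons.** Suppose only that $\Omega_\delta\subset P\subset\Omega_{-\delta}$. The domains $\Omega_{\pm\delta}$ are images of $\Omega$ under maps that differ from the identity by $O(\delta)$ in $C^1$. The min-max principle gives the standard bound
$$|k_n(P)-k_n(\Omega)|\lesssim\delta\,k_n(\Omega).$$
There are $O(k)$ levels in a unit interval, so $\rho_P-\rho_\Omega=O(k^2\delta)$ for $k\delta\le1$.

For tangent polygons this gives the elementary range $k\ll N$ mentioned in Section I. For a staircase with steps of size $1/N$ it gives $k\ll N^{1/2}$. At the level of exact spectra, the inequivalence of step polygons argued in Ref. [1] can therefore set in only at higher wavenumbers.

## IV. Conclusions

Under (C1) and (C2), the exact spectrum of a generalized tangent polygon obeys the trace formula of the smooth billiard for $k\le N^{2-\varepsilon}$. This replaces the heuristic exponent $4/3$ of Ref. [1] by a proved exponent, which is optimal for this class of polygons. Up to an arbitrarily small power, it is enough that the wavelength exceed the deviation between the two boundaries, even when it is far shorter than an edge. The result covers Sinai billiards, analytic ovals and the circle. For the circle, the relative error is given by (22).

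The theorem assumes Dirichlet conditions and a $C^\infty$ reference boundary, so it does not include the corners of the three-disk enclosure used in Ref. [1]. It concerns orbits of bounded length, and does not assert that individual levels agree to within a mean spacing beyond $k\ll N$. We have not treated the remaining range $N^{2-\varepsilon}<k\ll N^2$, nor shown that every individual polygon fails at $k\sim N^2$.
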